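\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\again}[2]{\medskip\noindent\textbf{#1.} \emph{#2}}

\begin{document}

\begin{center}
{\large\bf Bundle prices in markets with substitutes and complements}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace*{0.3cm}

{\small\noindent{\bf Abstract.} In a combinatorial Walrasian equilibrium, a seller groups items into lots, prices the lots, and may leave some unsold. Feldman, Gravin and Lucier showed that such equilibria always attain $1/2$ of the optimal welfare and cannot always attain more than $2/3$. We prove that $2/3$ is the exact guarantee when each buyer is either unit-demand or superadditive, for any number of buyers and items. It is also exact for arbitrary valuations when an optimal allocation has at most three winners. The gap for unrestricted markets remains open.\par}

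\section{Introduction}

How much welfare must a seller of indivisible items give up to leave every buyer content at posted prices? If each buyer wants a single item, she gives up nothing (Shapley and Shubik, 1971). If every buyer has a superadditive valuation, she again gives up nothing, provided that she can package the items into lots (Feldman and Lucier, 2014).

The answer changes when the two kinds of buyers meet. Think of a town that sells building plots. Each household wants one plot, while developers want groups of adjacent plots. A household that would be happy with several plots cannot be charged much for one of them while the others are cheap. But low prices attract developers, who buy up the alternatives together. The town must then merge plots or withhold some of them, and either remedy has a cost.

Feldman, Gravin and Lucier (2016) allow both remedies. In their \emph{combinatorial Walrasian equilibrium} (CWE), the seller offers disjoint lots at anonymous prices and each buyer receives a favorite collection of lots. They prove that every market has a CWE with at least half of the optimal welfare. They also exhibit a market with three buyers where no CWE attains more than $2/3+\varepsilon$ of it. This leaves open whether $2/3$ can always be attained. Dobzinski, Feldman, Talgam-Cohen and Weinstein (2015) show that it can with two buyers. To our knowledge, one half was the best available guarantee both for mixtures of unit-demand and superadditive buyers and for three buyers with arbitrary valuations.

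This paper determines the exact guarantee in both cases. Our main result is that every market of unit-demand and superadditive buyers has a CWE with at least $2/3$ of the optimal welfare, and that the constant cannot be improved. The class includes single-minded and additive buyers. It also contains the market that Feldman, Gravin and Lucier (2016) use to motivate bundling, where item prices lose a factor linear in the number of items.

The proof constructs three equilibria whose welfare adds up to at least twice the optimum. In the first two, fictitious bidders keep some lots off the market. These lots serve as fallbacks for the unit-demand buyers. If a superadditive buyer wanted a package that is on sale, we could merge that package and improve a partition that was chosen to be optimal. The third equilibrium recovers, as revenue, the value of the lots that the second one withholds.

Merging lots as their prices rise from a reserve is the method of Feldman, Gravin and Lucier (2016), and our third equilibrium is a variant of their construction. Feldman and Lucier (2014) support superadditive buyers by charging them their full value, as we do. Dobzinski et al.~(2015) create competition by offering fewer lots than there are interested buyers. The new ingredients are the fallbacks, a system of benchmark prices, and the inequality that links the three equilibria.

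Our second result drops all restrictions on valuations: any allocation with at most three winners can be replaced by a CWE that retains $2/3$ of its welfare.

\section{The model}\label{sec2}

A seller owns a finite nonempty set $M$ of items and faces finitely many buyers with quasilinear utility. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. An allocation gives disjoint sets to the buyers, and its welfare is the sum of their values. We write $\OPT$ for the maximum welfare.

\paragraph{Lots and equilibria.}

A \emph{lot} is a nonempty subset of $M$. If $T$ is a family of disjoint lots with prices $P_C$, we write $\cup T$ for its union and $P(T)=\sum_{C\in T}P_C$ for its price. A CWE consists of a family $K$ of disjoint lots, nonnegative prices $P$, and disjoint subfamilies $T_i\subseteq K$ such that $T_i$ maximizes $v_i(\cup T)-P(T)$ over $T\subseteq K$, for every buyer $i$.\footnote{\ Feldman, Gravin and Lucier (2016) give each buyer at most one lot and put the remaining items in one unsold lot. The definitions support the same allocations: merge the purchases of each buyer, add up their prices, and price the remainder prohibitively.} Let $W^*$ be the maximum welfare of a CWE.

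\paragraph{Buyers.}

A valuation is \emph{unit-demand} if $v(C)=\max_{e\in C}v(\{e\})$ for every lot $C$. It is \emph{superadditive} if $v(C\cup D)\ge v(C)+v(D)$ for disjoint $C$ and $D$. A market is \emph{mixed} if each valuation has one of these properties. In a mixed market, let $I$ be the set of unit-demand buyers and call the others \emph{package buyers}. Let $g(C)$ be the highest value of a package buyer for $C$, or zero if there is no such buyer.

\paragraph{Assignment markets.}

Our auxiliary markets consist of a partition $\Gamma$ of $M$ into lots, reserve prices $r_C\ge0$, and bidders $b$ who may each take one lot $C$, for a value $v_b(C)\ge0$. At prices $P$, let
$$u_b(P)=\max\Big\{0,\ \max_{C\in\Gamma}\,[v_b(C)-P_C]\Big\}.$$
The pair $(b,C)$ is \emph{tight} at $P$ if $v_b(C)-P_C=u_b(P)$. When the bidders include $I$, we write $U(P)=\sum_{i\in I}u_i(P)$.

A \emph{fractional matching} is a nonnegative matrix $\gamma=(\gamma_{bC})$ whose row and column sums are at most one. A bidder or lot is \emph{saturated} if its sum equals one. We say that $\gamma$ \emph{supports} prices $P\ge r$ if it is positive only on tight pairs, saturates every bidder with $u_b(P)>0$, and saturates every lot with $P_C>r_C$. Such prices are \emph{equilibrium prices}. The \emph{worth} of a subfamily $T\subseteq\Gamma$ is
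$$F(T)=r(T)+\max_\gamma\sum_b\sum_{C\in T}\gamma_{bC}\,[v_b(C)-r_C],$$
where the maximum is over fractional matchings. Thus, a lot that is left unmatched counts at its reserve price.

We use three classical facts. The first two follow from linear programming duality and the integrality of the bipartite matching polytope; see Shapley and Shubik (1971). The third is due to Shapley (1962).
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item The set of equilibrium prices is nonempty and compact. A fractional matching that supports $P$ is a convex combination of integral matchings that support $P$.
\item If $P\ge r$, then $F(T)\le P(T)+\sum_b u_b(P)$ for every $T\subseteq\Gamma$.
\item The function $F$ is submodular.
\end{enumerate}

\subsection{Two examples}

Both examples derive from Dobzinski et al.~(2015), who require all items to be sold. The first shows that their bound of $2/3$ persists without this requirement.

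\begin{example}\label{ex1}
There are two items and $0<\varepsilon<1$. A unit-demand buyer values either item at $2$. A superadditive buyer values either item at $1$ and the pair at $2+\varepsilon$. Then $\OPT=3$.

Suppose that in a CWE the first buyer gets item $1$ and the second gets item $2$. The choice of the first buyer requires $P_1\le P_2$. The second buyer accepts item $2$ and does not add item $1$, so $P_2\le1$ and $P_1\ge1+\varepsilon$. These conditions are incompatible. Every allocation that serves only one buyer has welfare at most $2+\varepsilon$, so $W^*\le2+\varepsilon$.
\end{example}

The second shows that no constant guarantee is possible in mixed markets unless the seller can withhold items.

\begin{example}
There are $m$ items and $m$ unit-demand buyers, and buyer $i$ values any item at $1/i$. A single-minded buyer values $M$ at $1+\varepsilon$ and every smaller set at zero. Hence $\OPT\ge\ln m$.

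Suppose that every item is sold and that the single-minded buyer does not get all of them. She then pays nothing. If $k$ unit-demand buyers are served, some lot costs at most $1/k$, and so none of them pays more than $1/k$. The total price is at most $1$, and the single-minded buyer would buy everything. Therefore, a CWE that sells all items has welfare $1+\varepsilon$.
\end{example}

\section{Mixed markets retain two thirds}\label{sec3}

This section states the main result and the steps that lead to it. The proofs of the steps are collected in the appendix.

\begin{thm}\label{thm1}
Every mixed market has a CWE with welfare at least $\frac23\OPT$. The constant $\frac23$ is the best possible.
\end{thm}

The second claim follows from Example~\ref{ex1}. For the first, we may assume that $g(C)>0$ for every lot. Indeed, add a package buyer with valuation $\varepsilon|C|$. Deleting her from a CWE leaves a CWE of the original market and reduces welfare by at most $\varepsilon|M|$, and we can let $\varepsilon$ tend to zero. We maintain this assumption throughout the section.

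For each partition of $M$, consider the assignment market with bidders $I$ and reserves $g$. Fix a partition $\Gamma_0$ whose total worth $V$ in this market is as large as possible. Then
\begin{equation}\label{eq:V}
V\ge\OPT.
\end{equation}
To see this, take an optimal allocation that uses all items, match the unit-demand winners to their bundles, and leave the other bundles unmatched. We use the letter $j$ for the lots of $\Gamma_0$.

\subsection{Giving every buyer a fallback}

The \emph{doubled market} has lots $\Gamma_0$, reserves $g$, and two copies of each buyer in $I$. Fix equilibrium prices $q$ for it. In the sum $U(q)$, each buyer is counted once.

\begin{prop}\label{prop2}
$W^*\ge U(q)+\frac12\,q(\Gamma_0)$.
\end{prop}

The seller withholds the lots matched to one set of copies. Suppose that a package buyer outbids the prices of some remaining lots. The displaced buyers can fall back on the withheld lots, so merging the package would yield a partition with worth above $V$. Hence no such package exists.

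This equilibrium does well when the utilities of buyers are large relative to prices. When they are small, it may lose half of the welfare. The other two equilibria make up for this loss.

\subsection{Benchmark prices}

A unit-demand buyer with positive utility contributes more to welfare than the price that she pays. The next result lets her use this surplus to account for lots that may go unsold. She takes one unit $x_i$ of her favorite lots, and she \emph{covers} a further quantity $z_i$ of them. The price of what she covers equals the smaller of her utility and her payment.

\begin{prop}\label{prop3}
There are prices $p\ge g$ on $\Gamma_0$ and nonnegative numbers $x_{ij},z_{ij}$, for $i\in I$ and $j\in\Gamma_0$, with the following properties. Write
$$u_i=u_i(p),\qquad a_i=\sum_j p_jx_{ij},\qquad h_i=\sum_j p_jz_{ij}.$$
\begin{enumerate}[label=\emph{(B\arabic*)},itemsep=1pt]
\item If $x_{ij}+z_{ij}>0$, then $(i,j)$ is tight at $p$.
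\item $\sum_i(x_{ij}+z_{ij})\le1$ for every $j$, with equality if $p_j>g(j)$.
\item If $u_i=0$, then $\sum_jx_{ij}\le1$ and $z_{ij}=0$ for every $j$.
\item If $u_i>0$, then $\sum_jx_{ij}=1$ and $h_i=\min\{u_i,a_i\}$. Moreover, $p_j\le a_i$ whenever $z_{ij}>0$.
\end{enumerate}
\end{prop}

Fix such a system, and let $s_i=u_i-h_i\ge0$ be the utility that buyer $i$ does not spend on covering. The benchmark prices complement the prices of the doubled market in the following sense.

\begin{prop}\label{prop4}
$U(q)+\frac12\,q(\Gamma_0)+2p(\Gamma_0)+\sum_{i\in I}s_i\ \ge\ 2V$.
\end{prop}

The first two terms are the guarantee of Proposition~\ref{prop2}. It remains to collect the last two.

\subsection{Two more equilibria collect the benchmark}

We use the benchmark prices as reserves, and we allow lots to be merged when a package buyer is willing to pay their total reserve. Each buyer with $s_i>0$ receives a fictitious stand-in, who bids $p_j+s_i/2$ for the lots $j$ that she covers. One equilibrium withholds the lots won by the stand-ins, which protects the utilities $s_i$. Another keeps merging until no package, withheld or not, is worth more than its price. Together, they collect the reserves twice and the remaining utilities once.

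\begin{prop}\label{prop5}
There are two CWEs whose welfare adds up to at least $2p(\Gamma_0)+\sum_{i\in I}s_i$.
\end{prop}

Propositions~\ref{prop2}, \ref{prop4} and \ref{prop5}, together with \eqref{eq:V}, give
$$3W^*\ \ge\ U(q)+\tfrac12\,q(\Gamma_0)+2p(\Gamma_0)+\sum_{i\in I}s_i\ \ge\ 2V\ \ge\ 2\,\OPT.$$
This proves Theorem~\ref{thm1}. In Example~\ref{ex1}, one may take $p=q=(1,1)$. The unit-demand buyer has utility $1$ and $s_i=0$, so Proposition~\ref{prop4} holds with equality.

\section{Three winners with arbitrary valuations}

We now allow all monotone valuations. The number of buyers is unrestricted, and the buyers who lose in the reference allocation may win in the equilibrium.

\begin{thm}\label{thm6}
If an allocation gives nonempty sets to at most three buyers, then some CWE has at least $\frac23$ of its welfare. In particular, $W^*\ge\frac23\OPT$ in every market with three buyers.
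\end{thm}

The constant is again the best possible. In the example of Feldman, Gravin and Lucier (2016), there are three items, and buyer $i$ values item $i$ at $1$ and the other two together at $2+\varepsilon$. They show that $\OPT=3$ while $W^*\le2+\varepsilon$.

The proof examines the three pairs of winning bundles. Whenever a pair is worth more than $W^*$, some buyer has a high value for each of its two bundles and another has a high value for their union. Combining these bids across pairs yields the bound.

\section{Conclusions}\label{sec5}

Unit-demand buyers and superadditive buyers can each be served efficiently by bundle prices. Bringing them together costs at most one third of the welfare, and a market with two items and two buyers already shows the worst case.

Two questions remain. First, we do not close the gap between $1/2$ and $2/3$ for unrestricted markets. Our argument uses the fact that a unit-demand buyer cannot gain by exchanging her lot for several others. A general buyer can, and her own lot may then go unsold. Second, our proof establishes existence by means of a fixed point and optimal partitions. It does not provide a counterpart to the polynomial-time algorithm that Feldman, Gravin and Lucier (2016) give for the factor $1/2$.

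\appendix
\section*{Appendix: proofs}

\subsection*{Three lemmas}

Consider an assignment market with lots $\Gamma$ and reserves $r\ge g$, whose bidders are the buyers in $I$ and a set $J$ of fictitious bidders. Let the integral matching $\mu$ support the prices $P$. Let $K(\mu)$ consist of the lots matched to $I$ and the unmatched lots with $P_C=g(C)$. Set
$$w(\mu)=U(P)+P(K(\mu)).$$

\begin{lem}\label{lem7}
If $g(\cup T)\le P(T)$ for every nonempty $T\subseteq K(\mu)$, then there is a CWE with welfare at least $w(\mu)$.
\end{lem}

\begin{proof}
Offer the lots $K(\mu)$ at prices $P$. Each buyer in $I$ takes the lot assigned by $\mu$, if any, and obtains utility $u_i(P)$. This is optimal, because she values a union of lots as much as the best lot in it.

Give each unmatched lot $C\in K(\mu)$ to a package buyer who values it at $g(C)=P_C$. By superadditivity, each package buyer has nonnegative utility. By hypothesis, no collection of lots gives her positive utility. Hence we have a CWE. Its welfare is the sum of utilities and payments, which is $w(\mu)$.
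\end{proof}

\begin{lem}\label{lem8}
Let $F$ be the worth function of the assignment market with lots $\Gamma$, reserves $r$, and only the bidders $J$. Then $F(\Gamma)-F(\Gamma\setminus T)\le P(T)$ for every $T\subseteq K(\mu)$.
\end{lem}

\begin{proof}
Let $Y$ be the family of lots that $\mu$ matches to $J$. It is disjoint from $T$. The total value that $J$ obtains under $\mu$ equals $P(Y)+\sum_{b\in J}u_b(P)$, and it is at most $F(Y)$. By (A2),
$$F(Y\cup T)\le P(T)+P(Y)+\sum_{b\in J}u_b(P)\le P(T)+F(Y).$$
Since $Y\subseteq\Gamma\setminus T$, (A3) gives $F(\Gamma)-F(\Gamma\setminus T)\le F(Y\cup T)-F(Y)\le P(T)$.
\end{proof}

The last lemma holds in any assignment market. It is an exchange argument in the spirit of Mendelsohn and Dulmage (1958).

\begin{lem}\label{lem9}
Let $P$ be equilibrium prices. Let $\beta$ be a fractional matching that is positive only on pairs that are tight at the reserve prices $r$. Then $P$ is supported by a fractional matching $\gamma$ such that $\gamma_{bC}\ge\beta_{bC}$ for every bidder $b$ and every lot $C$ that $\gamma$ does not saturate.
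\end{lem}

\begin{proof}
Among the fractional matchings that support $P$, let $\gamma$ minimize $\sum_{b,C}(\beta_{bC}-\gamma_{bC})^+$. Suppose that $C$ is unsaturated and $\gamma_{bC}<\beta_{bC}$. Then $P_C=r_C$, and so
$$u_b(P)\ge v_b(C)-r_C=u_b(r)\ge u_b(P).$$
Thus $(b,C)$ is tight at $P$, and $u_b(P)=u_b(r)$. The latter equality implies that $P_D=r_D$ whenever $(b,D)$ is tight at $P$.

If $b$ is unsaturated, increase $\gamma_{bC}$ slightly. Otherwise, some lot $D$ has $\gamma_{bD}>\beta_{bD}$, and we move a small amount from $\gamma_{bD}$ to $\gamma_{bC}$. This is allowed because $P_D=r_D$. In both cases the new matching supports $P$ and has a smaller objective, a contradiction.
\end{proof}

\subsection*{Mixed markets}

\again{Proposition~\ref{prop2}}{$W^*\ge U(q)+\frac12\,q(\Gamma_0)$.}

\begin{proof}
Let $J$ be the second set of copies in the doubled market, and let the integral matching $\mu$ support $q$. The function $F$ of Lemma~\ref{lem8} is then the worth function for bidders $I$ and reserves $g$, so $F(\Gamma_0)=V$.

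Take a nonempty $T\subseteq K(\mu)$. Merging $T$ into one lot gives a partition with worth at least $F(\Gamma_0\setminus T)+g(\cup T)$. By the choice of $\Gamma_0$ and Lemma~\ref{lem8},
$$g(\cup T)\le F(\Gamma_0)-F(\Gamma_0\setminus T)\le q(T).$$
Lemma~\ref{lem7} gives $W^*\ge U(q)+q(K(\mu))$. The same holds for the matching $\mu'$ that interchanges the two copies of each buyer. Every unmatched lot is priced at $g$, so $K(\mu)\cup K(\mu')=\Gamma_0$. Averaging the two inequalities proves the claim.
\end{proof}

\again{Proposition~\ref{prop3}}{There are $p\ge g$ and $x,z\ge0$ that satisfy \emph{(B1)--(B4)}.}

\begin{proof}
Choose $B$ larger than all values in the market, and let $p$ range over the box $\prod_j[g(j),B]$. All its prices are positive. For a probability vector $d$ on $\Gamma_0$ and $t\ge1$, define
\begin{align*}
A(t,d,p)&=\max\Big\{p\cdot x:\ 0\le x\le td,\ \sum\nolimits_jx_j=1\Big\}\\
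&=\min_{\lambda\in[0,B]}\Big\{\lambda+t\sum\nolimits_jd_j(p_j-\lambda)^+\Big\}.
\end{align*}
The second expression follows from duality. It shows that $A$ is jointly continuous, and concave in $t$. For $u\ge0$, consider
$$f(t)=A(t,d,p)+\min\{u,A(t,d,p)\}-t\,(p\cdot d).$$
This function has exactly one zero on $[1,\infty)$. If $u>0$, this is because $f$ is concave, $f(1)>0$, and $f(t)\to-\infty$. If $u=0$, it is because $f(1)=0$ and $f(t)\le-(t-1)\min_jp_j$. Call the zero $\tau(u,d,p)$. It is at most $2B/\min_jg(j)$ and has a closed graph, so it is continuous.

For each $i\in I$, introduce a probability vector $d_i$ and a number $\theta_i\in[0,1]$. Define the load on lot $j$ by
$$\ell_j=\sum_{i\in I}\theta_i\,\tau(u_i(p),d_i,p)\,d_{ij}.$$
Consider the correspondence that maps $(p,d,\theta)$ to the set of all $(p',d',\theta')$ in the same domain such that
\begin{itemize}[itemsep=1pt]
\item $p'_j$ maximizes $p'_j(\ell_j-1)$;
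\item $d'_i$ maximizes $\sum_jd'_{ij}\,[v_i(j)-p_j]$;
\item $\theta'_i$ maximizes $\theta'_i\max_j[v_i(j)-p_j]$.
\end{itemize}
It has a closed graph and nonempty convex values. By Kakutani's theorem, it has a fixed point.

At the fixed point, $\theta_id_{ij}>0$ implies that $(i,j)$ is tight. If $\ell_j>1$, then $p_j=B$, no pair $(i,j)$ is tight, and $\ell_j=0$, a contradiction. If $\ell_j<1$, then $p_j=g(j)$.

When $u_i=0$, we have $\tau=1$; set $x_i=\theta_id_i$ and $z_i=0$. When $u_i>0$, we have $\theta_i=1$; write $t_i=\tau(u_i,d_i,p)$, let $x_i$ attain the maximum in $A(t_i,d_i,p)$, and set $z_i=t_id_i-x_i$. Then $\sum_i(x_{ij}+z_{ij})=\ell_j$, and (B1)--(B3) hold.

For $u_i>0$, the equation $f(t_i)=0$ says that $h_i=\min\{u_i,a_i\}$. Finally, if $z_{ij}>0$ and $x_{ik}>0$, then $p_j\le p_k$, since otherwise moving weight from $k$ to $j$ would increase $p\cdot x_i$. Averaging over $k$ gives $p_j\le a_i$, which completes (B4).
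\end{proof}

\again{Proposition~\ref{prop4}}{$U(q)+\frac12\,q(\Gamma_0)+2p(\Gamma_0)+\sum_is_i\ge2V$.}

\begin{proof}
Define
$$\delta_i=(u_i-u_i(q))^+,\qquad E=\sum_{i\in I}(u_i(q)-u_i)^+,\qquad \Delta=\sum_j(p_j-q_j)^+.$$
Then
\begin{equation}\label{eq:a}
U(q)=U(p)-\sum_i\delta_i+E.
\end{equation}
Fix an integral matching that supports $q$ in the doubled market. If $u_i(q)>u_i$, the first copy of $i$ is matched to a lot $j$, and
$$p_j-q_j\ge v_i(j)-u_i-q_j=u_i(q)-u_i.$$
These lots are distinct, so $E\le\Delta$.

At the coordinatewise minimum of $p$ and $q$, buyer $i$ has utility $\max\{u_i,u_i(q)\}$. These prices are at least $g$, so (A2) gives
\begin{equation}\label{eq:b}
V\le p(\Gamma_0)-\Delta+U(p)+E.
\end{equation}

If $(i,j)$ is tight at $p$, then $q_j\ge v_i(j)-u_i(q)=p_j+u_i-u_i(q)$, and so $\max\{p_j,q_j\}\ge p_j+\delta_i$. Write $m_i=\sum_j(x_{ij}+z_{ij})$. By (B1) and (B2),
\begin{equation}\label{eq:c}
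q(\Gamma_0)+\Delta=\sum_j\max\{p_j,q_j\}\ge\sum_i(a_i+h_i+m_i\delta_i).
\end{equation}
Combining \eqref{eq:a}--\eqref{eq:c} with $\sum_is_i=U(p)-\sum_ih_i$, we obtain
$$U(q)+\tfrac12q(\Gamma_0)+2p(\Gamma_0)+\sum_is_i-2V\ \ge\ \frac12\sum_i\big[a_i-h_i-(2-m_i)\delta_i\big]+\frac32\Delta-E.$$

Since $E\le\Delta$, it suffices to show that each bracket is nonnegative. If $u_i=0$, then $h_i=\delta_i=0$ and this is clear. If $u_i>0$, then (B4) gives $m_i\ge1+h_i/a_i$, and so
$$(2-m_i)\delta_i\le(a_i-h_i)\,\delta_i/a_i.$$
Either $h_i=a_i$, or $\delta_i\le u_i=h_i<a_i$. In both cases, the right side is at most $a_i-h_i$.
\end{proof}

\again{Proposition~\ref{prop5}}{There are two CWEs whose welfare adds up to at least $2p(\Gamma_0)+\sum_is_i$.}

\begin{proof}
Call a partition $\Gamma$ \emph{admissible} if its lots are unions of lots of $\Gamma_0$, and each lot $C\in\Gamma\setminus\Gamma_0$ satisfies $g(C)\ge\sum_{j\subseteq C}p_j$. Set the reserves
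$$r_j=p_j\quad(j\in\Gamma\cap\Gamma_0),\qquad r_C=g(C)\quad(C\in\Gamma\setminus\Gamma_0).$$
For each $i\in I$ with $s_i>0$, introduce a stand-in $i^*$. He values a lot $j\in\Gamma\cap\Gamma_0$ with $z_{ij}>0$ at $p_j+s_i/2$, and every other lot at zero. Let $J$ be the set of stand-ins. Let $\mathcal{A}(\Gamma)$ be the assignment market with lots $\Gamma$, reserves $r$, and bidders $I\cup J$. Write $F_\Gamma$ for the worth function when only $J$ bids.

If $s_i>0$, then $h_i=a_i$ and $u_i=a_i+s_i$. In this case define $y_{ij}=z_{ij}p_j/a_i$. By (B4), we have $\sum_jy_{ij}=1$ and $y_{ij}\le z_{ij}$. If $s_i=0$, set $y_{ij}=0$. By (B2), $y$ is a fractional matching of the stand-ins, and so
\begin{equation}\label{eq:F0}
F_{\Gamma_0}(\Gamma_0)\ge p(\Gamma_0)+\tfrac12\sum_is_i.
\end{equation}

We record one observation about merging. Suppose that $\Gamma$ is admissible, $P\ge r$, and a nonempty $T\subseteq\Gamma$ has $g(\cup T)>P(T)$. Then $|T|\ge2$, because $r\ge g$. Merging $T$ gives an admissible partition, and the new lot has reserve $g(\cup T)$.

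\medskip\noindent\emph{Step 1: a welfare bound.} Let $\Gamma$ be admissible and let $P$ be equilibrium prices of $\mathcal{A}(\Gamma)$. We claim that some integral matching $\mu$ that supports $P$ has
\begin{equation}\label{eq:w}
w(\mu)\ge P(\Gamma)+2\sum_{b\in J}u_b(P).
\end{equation}

For $j\in\Gamma\cap\Gamma_0$, put $\beta_{ij}=x_{ij}$ and $\beta_{i^*j}=y_{ij}$, and let $\beta$ vanish on the other lots. This is a fractional matching. At the reserve prices, a merged lot gives a unit-demand buyer no more utility than its best component gave her at $p$. Hence $\beta$ is positive only on pairs that are tight at $r$. Let $\gamma$ be given by Lemma~\ref{lem9}.

Let $Z$ be the set of lots $j\in\Gamma\cap\Gamma_0$ that have $p_j>g(j)$ and are not saturated by $\gamma$. For $j\in Z$, we have $P_j=p_j$. Moreover, (B2) and Lemma~\ref{lem9} give
$$1-\sum_b\gamma_{bj}\le1-\sum_i(x_{ij}+y_{ij})=\sum_i(z_{ij}-y_{ij}).$$
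By (A1), $\gamma$ is an average of integral matchings $\mu$ that support $P$. A lot outside $K(\mu)$ is either matched to a stand-in, or is unmatched and belongs to $Z$. Therefore, the average of $w(\mu)$ is at least
$$P(\Gamma)+\sum_{i\in I}\big[u_i(P)-L_i\big],\qquad\text{where}\quad L_i=\sum_{C\in\Gamma}\gamma_{i^*C}P_C+\sum_{j\in Z}p_j(z_{ij}-y_{ij}).$$
The first sum in $L_i$ is omitted when $s_i=0$.

Suppose that $s_i=0$. If $L_i>0$, some $j\in Z$ has $z_{ij}>0$. This lot is available at price $p_j$, so $u_i(P)\ge u_i=h_i\ge L_i$. Thus $u_i(P)-L_i\ge0$ in every case.

Suppose that $s_i>0$, and write $\sigma=u_{i^*}(P)$. For $j\in Z$ with $z_{ij}>0$,
$$p_j(z_{ij}-y_{ij})=y_{ij}(a_i-p_j)\le\gamma_{i^*j}(a_i-p_j).$$
If the row of $i^*$ in $\gamma$ is zero, then $L_i=\sigma=0$. Otherwise, consider any lot $j$ on which this row is positive. Since prices are positive, it is a lot of $\Gamma_0$ with $z_{ij}>0$. Tightness and (B4) give
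$$P_j=p_j+\tfrac12s_i-\sigma,\qquad p_j\le a_i.$$
Each such lot therefore contributes at most $\gamma_{i^*j}(P_j+a_i-p_j)$ to $L_i$, and the other lots contribute nothing. The factor $P_j+a_i-p_j=a_i+\frac12s_i-\sigma$ is positive and does not depend on $j$. Hence
$$L_i\le a_i+\tfrac12s_i-\sigma.$$
Buyer $i$ can herself buy any of these lots, so (B1) gives
$$u_i(P)\ge v_i(j)-P_j=u_i-\tfrac12s_i+\sigma=a_i+\tfrac12s_i+\sigma.$$
Thus $u_i(P)-L_i\ge2\sigma$ in every case. Summing over $i$ proves \eqref{eq:w}.

\medskip\noindent\emph{Step 2: the equilibrium that protects the fallbacks.} Choose an admissible partition $\Gamma_1$ that maximizes $F_\Gamma(\Gamma)$. Let $P^1$ be equilibrium prices of $\mathcal{A}(\Gamma_1)$, and take $\mu$ from Step~1.

Suppose that a nonempty $T\subseteq K(\mu)$ has $g(\cup T)>P^1(T)$. Merging $T$ gives an admissible partition $\Gamma'$. By Lemma~\ref{lem8},
$$F_{\Gamma'}(\Gamma')\ge F_{\Gamma_1}(\Gamma_1\setminus T)+g(\cup T)>F_{\Gamma_1}(\Gamma_1\setminus T)+P^1(T)\ge F_{\Gamma_1}(\Gamma_1).$$
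This contradicts the choice of $\Gamma_1$. So Lemma~\ref{lem7} applies, and yields a CWE with welfare
\begin{equation}\label{eq:W1}
W_1\ge P^1(\Gamma_1)+2\sum_{b\in J}u_b(P^1).
\end{equation}

\medskip\noindent\emph{Step 3: the equilibrium that collects the prices.} Among all pairs of an admissible partition $\Gamma$ and equilibrium prices $P$ of $\mathcal{A}(\Gamma)$, choose one that maximizes $P(\Gamma)$. It exists by (A1). We claim that $g(\cup T)\le P(T)$ for every nonempty $T\subseteq\Gamma$.

Otherwise, merge a violating $T$ into a lot $C$ to obtain an admissible $\Gamma'$. Define temporary reserves on $\Gamma'$ by $r'_C=g(C)$ and $r'_D=P_D$ for $D\ne C$. Let $P'$ be equilibrium prices for these reserves, with bidders $I\cup J$. Then $P'(\Gamma')\ge r'(\Gamma')>P(\Gamma)$. We reach a contradiction by showing that $P'$ is also an equilibrium price vector of $\mathcal{A}(\Gamma')$.

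Take an integral matching that supports $P$, and let $\beta$ be its restriction to $\Gamma\setminus T$. At price $r'_C$, the new lot gives no bidder $b$ more than $u_b(P)$: stand-ins value it at zero, and a unit-demand buyer could have bought its best member of $T$ for less. Hence $\beta$ is positive only on pairs that are tight at $r'$.

By Lemma~\ref{lem9}, under the temporary reserves $P'$ is supported by a fractional matching $\gamma$ that saturates every lot matched by $\beta$. An unsaturated lot $D$ has $P'_D=r'_D$. It is either the new lot or a lot that was unmatched at $P$, and in both cases $r'_D=r_D$. Thus $\gamma$ supports $P'$ under the true reserves as well, which proves the claim.

Step~1 and Lemma~\ref{lem7} now give a CWE with welfare
\begin{equation}\label{eq:W2}
W_2\ge P(\Gamma)\ge P^1(\Gamma_1).
\end{equation}
Finally, \eqref{eq:W1}, \eqref{eq:W2}, (A2), the choice of $\Gamma_1$, and \eqref{eq:F0} imply
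\[
W_1+W_2\ge2\Big[P^1(\Gamma_1)+\sum_{b\in J}u_b(P^1)\Big]\ge2F_{\Gamma_1}(\Gamma_1)\ge2F_{\Gamma_0}(\Gamma_0)\ge2p(\Gamma_0)+\sum_is_i.\qedhere
\]
\end{proof}

\subsection*{Three winners}

Valuations are now arbitrary. Add three buyers with zero valuations, which does not change $W^*$. Selling $M$ at the highest value for it is a CWE, so $v_i(C)\le W^*$ for all $i$ and $C$. For disjoint lots $C$ and $D$, define
$$V(C,D)=\max_{i\ne k}\,[v_i(C)+v_k(D)].$$

We use the characterization of Bikhchandani and Mamer (1997). It concerns the linear program that assigns nonnegative weights to pairs of a buyer and a set of goods, with total weight at most one on each buyer and each good, so as to maximize total value. A Walrasian equilibrium exists if and only if this program has an integral optimum, and every Walrasian equilibrium maximizes welfare. The next lemma refines the two-buyer bound of Dobzinski et al.~(2015) and allows any number of buyers.

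\begin{lem}\label{lem10}
If $V(C,D)>W^*$, then there are distinct buyers $k$ and $\ell$ such that
$$v_k(C)+v_k(D)+v_\ell(C\cup D)>2V(C,D).$$
In particular, $V(C,D)\le\frac32W^*$ for all disjoint lots $C$ and $D$.
\end{lem}

\begin{proof}
Write $\bar V=V(C,D)>W^*$. This is the optimal welfare in the market whose two goods are $C$ and $D$. A Walrasian equilibrium of that market would be a CWE with welfare $\bar V$, so none exists. Hence some fractional solution has value above $\bar V$.

Let $\lambda$ be its total weight on $C\cup D$. Using two buyers with zero valuations, we may assume that the weights on $C$ alone and on $D$ alone each total $1-\lambda$. Note that if such weights each total $\kappa$, and no buyer carries more than $\kappa$ of them in all, then their value is at most $\kappa\bar V$. This follows from the integrality of the matching polytope. Also, each unit of weight on $C\cup D$ has value at most $\bar V$.

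It follows that some buyer $k$ carries weight $1-\lambda+\eta$ on single lots, with $\eta>0$. She has at least $\eta$ on each of $C$ and $D$, and at most $\lambda-\eta$ on their union. The other buyers therefore have at least $\eta$ on the union. Remove weight $\eta$ from each of these three places.

The remaining weights on each single lot total $1-\lambda-\eta$. Buyer $k$ carries $1-\lambda-\eta$ of the single-lot weight, and so do the other buyers together. The remaining solution thus has value at most
$$(1-\lambda-\eta)\bar V+(\lambda-\eta)\bar V=(1-2\eta)\bar V.$$
The removed part has value above $2\eta\bar V$, which gives the required buyer $\ell$. The last claim follows because each of the three values in the inequality is at most $W^*$.
\end{proof}

\again{Theorem~\ref{thm6}}{If an allocation gives nonempty sets to at most three buyers, then some CWE has at least $\frac23$ of its welfare.}

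\begin{proof}
Lemma~\ref{lem10} covers allocations with at most two nonempty sets. So let $C_1,C_2,C_3$ be the three sets. Let $w$ be the maximum welfare from giving them to three distinct buyers, and name the buyers so that $w=\sum_{i=1}^3v_i(C_i)$. Write $V_{ab}=V(C_a,C_b)$. Suppose, for a contradiction, that $2w>3W^*$.

Every buyer $k$ satisfies
\begin{equation}\label{eq:star}
V_{12}+V_{13}\ge w+v_k(C_1).
\end{equation}
Indeed, if $k\ne3$, then $V_{13}\ge v_k(C_1)+v_3(C_3)$ and $V_{12}\ge v_1(C_1)+v_2(C_2)$. If $k=3$, exchange the roles of $2$ and $3$. The inequality also holds after any permutation of the three lots.

Call a pair $\{a,b\}$ \emph{heavy} if $V_{ab}>W^*$. Since $V_{12}+V_{13}+V_{23}\ge2w>3W^*$, some pair is heavy. For each heavy pair, fix buyers $k_{ab}\ne\ell_{ab}$ from Lemma~\ref{lem10}. In particular,
\begin{equation}\label{eq:heavy}
2V_{ab}<v_{k_{ab}}(C_a)+v_{k_{ab}}(C_b)+W^*.
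\end{equation}

We first show that different heavy pairs have different buyers $k_{ab}$. Suppose that $k_{12}=k_{13}=k$. Adding the two inequalities from Lemma~\ref{lem10} gives
$$2V_{12}+2V_{13}<2v_k(C_1)+\big[v_k(C_2)+v_{\ell_{13}}(C_1\cup C_3)\big]+\big[v_k(C_3)+v_{\ell_{12}}(C_1\cup C_2)\big].$$
Each bracket is the welfare from giving two disjoint lots to distinct buyers, so it is at most $\frac32W^*$. Then \eqref{eq:star} gives $2w<3W^*$, a contradiction. Three cases remain.

\smallskip\noindent\emph{Only $\{1,2\}$ is heavy.} Let $k=k_{12}$. Apply \eqref{eq:star} to $C_1$ and to $C_2$, and then use \eqref{eq:heavy}:
$$2V_{12}+V_{13}+V_{23}\ge2w+v_k(C_1)+v_k(C_2)>2w+2V_{12}-W^*.$$
Since $V_{13},V_{23}\le W^*$, we get $2w<3W^*$.

\smallskip\noindent\emph{Only $\{1,2\}$ and $\{1,3\}$ are heavy.} The buyers $k=k_{12}$ and $k'=k_{13}$ are distinct, so $v_k(C_2)+v_{k'}(C_3)\le V_{23}\le W^*$. By \eqref{eq:heavy},
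$$2V_{12}+2V_{13}<v_k(C_1)+v_{k'}(C_1)+3W^*.$$
Applying \eqref{eq:star} to $k$ and to $k'$ gives $2w<3W^*$.

\smallskip\noindent\emph{All three pairs are heavy.} The buyers $k_{12},k_{13},k_{23}$ are distinct. The six values that appear in \eqref{eq:heavy} form two assignments of the three lots to these buyers, so their sum is at most $2w$. Hence
$$4w\le2(V_{12}+V_{13}+V_{23})<2w+3W^*.$$

Each case contradicts $2w>3W^*$, which proves the theorem.
\end{proof}

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item S. Bikhchandani and J.W. Mamer (1997), ``Competitive equilibrium in an exchange economy with indivisibilities'', \emph{Journal of Economic Theory} 74, 385--413.
\item S. Dobzinski, M. Feldman, I. Talgam-Cohen and O. Weinstein (2015), ``Welfare and revenue guarantees for competitive bundling equilibrium'', \emph{Web and Internet Economics (WINE)}. arXiv:1406.0576.
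\item M. Feldman, N. Gravin and B. Lucier (2016), ``Combinatorial Walrasian equilibrium'', \emph{SIAM Journal on Computing} 45, 29--48. Preliminary version in STOC 2013, arXiv:1304.2244.
\item M. Feldman and B. Lucier (2014), ``Clearing markets via bundles'', arXiv:1401.2702.
\item N.S. Mendelsohn and A.L. Dulmage (1958), ``Some generalizations of the problem of distinct representatives'', \emph{Canadian Journal of Mathematics} 10, 230--241.
\item L.S. Shapley (1962), ``Complements and substitutes in the optimal assignment problem'', \emph{Naval Research Logistics Quarterly} 9, 45--48.
\item L.S. Shapley and M. Shubik (1971), ``The assignment game I: The core'', \emph{International Journal of Game Theory} 1, 111--130.
\end{list}
}

\end{document}
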